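# Safety of a Single Linear Loop is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loop acceleration turns a loop into a formula, so that assertions about the loop can be handed to a solver. For a loop with a linear update and a conjunction of linear inequations as its guard, termination is known to be decidable. We prove that safety is not: given a linear precondition, it is undecidable whether the loop establishes a single linear inequation. This holds over the integers, the rationals, and the reals, and for one fixed terminating loop whose closed form is quadratic in the number of iterations. The degree is optimal. As a consequence, a certain loop with three variables has no exact acceleration in any decidable extension of linear arithmetic. Over the integers, we also prove undecidability for loops whose guard is just a counter.

## 1 Introduction

An acceleration technique computes a formula that describes any number of iterations of a single-path loop at once [6, 7, 10, 11, 12]. Its first application is to check assertions, and the most basic instance of this task is the Hoare triple

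$$\{\alpha\}\quad \mathbf{while}\ \varphi\ \mathbf{do}\ \mathbf x \leftarrow A\mathbf x+\mathbf b\quad \{\beta\}$$

where $\alpha$, $\varphi$, and $\beta$ are conjunctions of linear inequations. This loop is deterministic, it has no branches, and its update has a closed form.

Termination of such loops on all inputs is decidable over the reals, the rationals, and the integers [26, 8, 15]. Validity of the triple is decidable if $A$ has only finitely many different powers [10], or if the runtime is bounded by a constant [13]. In general, it is at least as hard as the Positivity Problem for linear recurrences, whose decidability is open [24]. However, to our knowledge, undecidability has only been shown after adding branches, further loops, or non-linear constraints. The obstacle is convexity. For every $n$, the inputs that admit $n$ iterations form a convex polyhedron. So over the reals, the loop seems unable to guess integers or to multiply them.

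In this paper, we show that the problem is nevertheless **undecidable over $\mathbb Z$, $\mathbb Q$, and $\mathbb R$** (Thm. 4). The loop and the postcondition can be fixed, the loop terminates on all inputs, and its closed form is quadratic in $n$. For closed forms that are linear in $n$, the problem is decidable. With a different update, undecidability even holds for triples of the form

$$\{B\mathbf x=\mathbf c\}\quad \mathbf{while}\ x_1\ge 0\ \mathbf{do}\ \mathbf x\leftarrow A\mathbf x\quad\{x_2>0\}.$$

The idea is to read the guard, unrolled $n$ times, as the statement that a point is feasible *and optimal* for a small linear program. The unique optimum is a rounded square root. This allows the loop to decode its own number of iterations into an arbitrary tuple of natural numbers, and to evaluate a polynomial on that tuple.

Sec. 2 fixes the notation, and Sec. 3 explains which triples can be decided with existing acceleration techniques. Sec. 4 develops the arithmetic that a quadratic guard can perform. Sec. 5 proves the main theorem and derives the limits of exact acceleration. Sec. 6 adds two results on updates with complex eigenvalues. We compare with earlier work in Sec. 7 and conclude in Sec. 8.

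## 2 Preliminaries

Program variables range over a domain $\mathbb D\in\{\mathbb Z,\mathbb Q,\mathbb R\}$, and the variable $n$ ranges over $\mathbb N=\{0,1,\dots\}$. A *linear inequation* has the form $e\ge0$, where $e$ is an affine expression with integer coefficients. An equation abbreviates two inequations. A *linear loop* has the form

$$\mathbf{while}\ \varphi\ \mathbf{do}\ \mathbf x\leftarrow \mathbf a(\mathbf x)$$

where $\varphi$ is a conjunction of linear inequations and $\mathbf a(\mathbf x)=A\mathbf x+\mathbf b$ with $A\in\mathbb Z^{d\times d}$ and $\mathbf b\in\mathbb Z^d$. Over $\mathbb Z$, we can replace $e\geq0$ by $e+1>0$, so these are loops in the sense of [11].

We write $\mathbf x\longrightarrow^n\mathbf x'$ if $\mathbf x'=\mathbf a^n(\mathbf x)$ and $\varphi(\mathbf a^i(\mathbf x))$ holds for all $0\le i<n$. A formula $\psi(\mathbf x,n,\mathbf x')$ is an *exact acceleration* of the loop if it is equivalent to $\mathbf x\longrightarrow^n\mathbf x'$ for all $n>0$. The loop has *degree at most $k$* if the entries of $\mathbf a^n(\mathbf x)$ are polynomials in $\mathbf x$ and $n$ whose degree in $n$ is at most $k$.

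**Definition 1 (Safety Problem).** Let $\mathcal T$ be a linear loop with guard $\varphi$, let $\alpha$ be a conjunction of linear inequations, and let $\beta$ be a Boolean combination of linear inequations. The triple $\{\alpha\}\,\mathcal T\,\{\beta\}$ is *valid over $\mathbb D$* if

$$\alpha(\mathbf x)\ \land\ \mathbf x\longrightarrow^n\mathbf x'\ \land\ \neg\varphi(\mathbf x')\implies\beta(\mathbf x')$$

holds for all $n\in\mathbb N$ and $\mathbf x,\mathbf x'\in\mathbb D^d$. The *safety problem* asks whether a given triple is valid.

For each fixed $n$, the implication is a formula of linear arithmetic. Hence invalidity is semi-decidable. Our lower bounds use the following theorem.

**Theorem 1 (Davis, Putnam, Robinson, Matiyasevich [20]).** For every recursively enumerable set $S\subseteq\mathbb N$ there is a polynomial $p\in\mathbb Z[y_0,\dots,y_k]$ such that $m\in S$ iff $p(m,y_1,\dots,y_k)=0$ for some $y_1,\dots,y_k\in\mathbb N$.

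## 3 Safety via Existing Acceleration Techniques

Accelerated loops contain products of $n$ and program variables. On their own, such products do not cause undecidability.

**Definition 2 (One-Parameter Formula).** A first-order formula is a *one-parameter formula* if $n$ is not quantified and each atom is an inequation that is affine in the other variables, with coefficients in $\mathbb Z[n]$.

The next theorem is a direct consequence of known results.

**Theorem 2 (Safety via Acceleration).** Satisfiability of one-parameter formulas over $\mathbb D$ is decidable. Hence validity of a triple is decidable if its loop is given together with an exact acceleration that is a one-parameter formula. In particular, safety is decidable for loops of degree at most 1.

*Proof.* For $\mathbb D=\mathbb Z$, the first claim is the decidability of one-parametric Presburger arithmetic [5, 19]. For $\mathbb D=\mathbb R$, quantifier elimination removes all variables except $n$. What remains is a Boolean combination of sign conditions on univariate polynomials, and we can decide whether some natural number satisfies it. For every fixed $n$, the formula is linear, so the answers for $\mathbb Q$ and $\mathbb R$ agree.

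If $\psi$ is an exact acceleration, then the triple is invalid iff

$$\alpha(\mathbf x)\land\big((n=0\land\mathbf x'=\mathbf x)\lor(n\geq1\land\psi)\big)\land\neg\varphi(\mathbf x')\land\neg\beta(\mathbf x')$$

is satisfiable. If the degree is at most 1, then $\mathbf a^i(\mathbf x)=\mathbf x+i\,(\mathbf a(\mathbf x)-\mathbf x)$ is affine in $i$. As $\varphi$ is convex, $\mathbf x'=\mathbf a^n(\mathbf x)\land\varphi(\mathbf x)\land\varphi(\mathbf a^{n-1}(\mathbf x))$ is an exact acceleration. ∎

The monotonicity-based techniques of Frohn's calculus [11] evaluate the guard only at $\mathbf x$, $\mathbf a(\mathbf x)$, and $\mathbf a^{n-1}(\mathbf x)$. A linear metering function adds one inequation that is linear in $\mathbf x$ and $n$. So for linear loops with polynomial closed forms, the calculus produces one-parameter formulas, and every exact derivation yields a decision procedure for the safety of that loop.

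In [11, Sec. 8], it is asked whether the approach can cover all linear loops with quadratic closed forms. The simplest loop of degree 2 whose quadratic coefficient depends on the input is

$$\mathbf{while}\ x_1\ge0\ \mathbf{do}\ \begin{pmatrix}x_1\\x_2\\x_3\end{pmatrix}\leftarrow\begin{pmatrix}x_1+x_2\\x_2+x_3\\x_3\end{pmatrix}.\tag{$\mathcal T_{quad}$}$$

After $i$ iterations, its guard reads $x_1+i\,x_2+\binom i2x_3\ge0$ in terms of the initial values. We will see that copies of this loop, run in lockstep, can express every recursively enumerable set.

## 4 Arithmetic via Quadratic Guards

### 4.1 Guard Systems and Multipliers

We first describe the conditions that copies of $\mathcal T_{quad}$ can check.

**Definition 3 (Guard System).** A *guard system* over the variables $\mathbf z$ is a finite list of polynomials

$$h(\mathbf z,i)=e_0(\mathbf z)+e_1(\mathbf z)\cdot i+e_2(\mathbf z)\cdot i^2$$

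where $e_0,e_1,e_2$ are homogeneous linear forms with rational coefficients. Some of these polynomials are marked as *tight*. A real vector $\mathbf z$ is an *$n$-solution* if

- $h(\mathbf z,i)\ge0$ for all $h$ in the list and all $i\in\{0,\dots,n\}$, and
- $h(\mathbf z,n)=0$ for all tight $h$.

A homogeneous linear equation $e=e'$ is expressed by the tight polynomial $e-e'$. We can also require $h(\mathbf z,j)\ge0$ for all $j\in\{0,\dots,n+1\}$, by listing both $h(\mathbf z,i)$ and $h(\mathbf z,i+1)$.

For fixed $n$, the $n$-solutions form a polyhedral cone. Thus, we cannot hope to multiply two variables. Instead, we multiply a variable by a function of $n$.

**Definition 4 (Multiplier).** A function $f:\mathbb N\to\mathbb Q$ is a *multiplier* if there is a guard system with two distinguished variables $w,u$ such that for all $n\in\mathbb N$ and all real values of $w$ and $u$:

$$\text{these values extend to an $n$-solution}\iff u=f(n)\cdot w.$$

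We write $u\doteq f\cdot w$ for a copy of this system in which all other variables are fresh. Here, $u$ and $w$ may be replaced by homogeneous linear forms.

**Lemma 1 (Signs).** Suppose that a guard system satisfies the following for all $n\in\mathbb N$:

- *(soundness)* every $n$-solution satisfies $u=f(n)\cdot w$;
- *(completeness)* for every $w\ge0$, the values $w$ and $u=f(n)\cdot w$ extend to an $n$-solution.

Then $f$ is a multiplier.

*Proof.* Take two disjoint copies, with distinguished variables $w_1,u_1$ and $w_2,u_2$, and add the equations $w=w_1-w_2$ and $u=u_1-u_2$. Every $n$-solution satisfies $u=f(n)\cdot w$. Conversely, every real $w$ is a difference of two non-negative numbers. ∎

**Lemma 2 (Ring Operations).** All rational constants and the function $n\mapsto n$ are multipliers. Sums and products of multipliers are multipliers.

*Proof.* For a constant $\kappa$, use the equation $u=\kappa\cdot w$.

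For $n\mapsto n$, use the tight polynomial $u-i\cdot w$. Tightness gives $u=n\cdot w$. If $w\ge0$ and $u=n\cdot w$, then $u-i\cdot w=(n-i)\cdot w\ge0$ for all $i\le n$. So Lemma 1 applies.

For $f+g$, use $u_1\doteq f\cdot w$, $u_2\doteq g\cdot w$, and $u=u_1+u_2$. For $f\cdot g$, use $u_1\doteq g\cdot w$ and $u\doteq f\cdot u_1$. ∎

### 4.2 Square Roots via Optimality

So far, all multipliers are polynomials, and we have not used the term $e_2\cdot i^2$. We now use it to compute a rounded square root. For $t\in\mathbb N$, let $\rho(t)$ be the unique integer $r\ge1$ with

$$r(r-1)\le 2t<r(r+1).$$

With $s=2t+1$, this is the positive integer $j$ that minimizes $(s+j^2)/j$.

To find the minimum with linear constraints, we replace the vector $(1,j,j^2)$ by three variables $(w,u,v)$. One family of inequations keeps $(w,u,v)$ above the chords between consecutive integer points of the parabola. A second family says that $(sw+v)/u$ is at most $(s+j^2)/j$ for every $j$. Together, they leave only the ray through $(1,r,r^2)$.

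**Lemma 3 (Square Roots).** Let $t$ be a multiplier with $t(n)\in\{0,\dots,n\}$ for all $n$. Then $n\mapsto\rho(t(n))$ is a multiplier.

*Proof.* By Lemma 2, $s=2t+1$ is a multiplier. Consider the guard system that consists of $w_s\doteq s\cdot w$, of $u_s\doteq s\cdot u$, and of the following conditions for all $j\in\{0,\dots,n+1\}$:

$$v-(2j+1)\,u+j(j+1)\,w\ \ge\ 0\tag{$A_j$}$$

$$u_s+j^2u-j\,(w_s+v)\ \ge\ 0\tag{$B_j$}$$

We verify the prerequisites of Lemma 1. Fix $n$, write $t$ and $s$ for $t(n)$ and $s(n)$, and let $r=\rho(t)$. Since $2t$ and $r(r+1)$ are even, we have $r(r-1)\le 2t\le r(r+1)-2$. Hence

$$|s-r^2|\le r-1.\tag{1}$$

Moreover, $r-1\le r(r-1)/2\le t\le n$. So both $r-1$ and $r$ lie in $\{0,\dots,n+1\}$.

For completeness, let $w\ge0$, $u=rw$, $v=r^2w$, $w_s=sw$, and $u_s=su$. Then the left-hand sides of $(A_j)$ and $(B_j)$ are

$$(r-j)(r-j-1)\,w\qquad\text{and}\qquad(r-j)(s-jr)\,w.$$

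The first is non-negative, as $r-j$ is an integer. For the second, (1) yields $r(r-1)<s<r(r+1)$. So $s-jr$ is positive if $j<r$ and negative if $j>r$, and the product is non-negative.

For soundness, take any $n$-solution. Then $w_s=sw$ and $u_s=su$. Let

$$\delta=u-rw\qquad\text{and}\qquad\sigma=v-2ru+r^2w.$$

Expanding the three relevant inequations gives

$$(A_{r-1}):\ \sigma+\delta\ge0,\qquad (A_r):\ \sigma-\delta\ge0,\qquad (B_r):\ (s-r^2)\,\delta-r\sigma\ge0.$$

Together with (1), we obtain

$$r\,|\delta|\ \le\ r\sigma\ \le\ (s-r^2)\,\delta\ \le\ (r-1)\,|\delta|.$$

Thus $\delta=0$, which means $u=r\cdot w$. ∎

*Example 1.* Let $t=4$, so that $s=9$ and $r=3$. For $w=1$, the inequations $(A_2)$, $(A_3)$, and $(B_3)$ are

$$v\ge5u-6,\qquad v\ge7u-12,\qquad v\le6u-9.$$

Their only real solution is $u=3$, $v=9$. The system does not need to know in advance which three inequations matter, since it contains all of them.

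It is essential that Lemma 3 yields a multiplier, and not just a variable with the value $\rho(t(n))$. This allows us to square the result and to feed it into Lemma 3 again.

### 4.3 Decoding the Number of Iterations

**Lemma 4 (Decoding).** For every $k$ there are multipliers $y_0,\dots,y_k:\mathbb N\to\mathbb N$ such that $n\mapsto(y_0(n),\dots,y_k(n))$ takes every value in $\mathbb N^{k+1}$ infinitely often.

*Proof.* For $t\in\mathbb N$ and $r=\rho(t)$, let

$$\pi_1(t)=t-\tfrac{r(r-1)}2\qquad\text{and}\qquad\pi_2(t)=r-1-\pi_1(t).$$

By definition of $\rho$, both numbers lie in $\{0,\dots,r-1\}$, and $r-1\le t$. The map $(\pi_1,\pi_2):\mathbb N\to\mathbb N^2$ is the inverse of Cantor's pairing function $(a,b)\mapsto\frac{(a+b)(a+b+1)}2+a$, so it is bijective.

Let $t_0(n)=n$, $y_l(n)=\pi_1(t_l(n))$, and $t_{l+1}(n)=\pi_2(t_l(n))$. By induction on $l$, these functions satisfy $t_l(n),y_l(n)\in\{0,\dots,n\}$, and they are multipliers by Lemmas 2 and 3. The map $n\mapsto(y_0(n),\dots,y_k(n),t_{k+1}(n))$ is a bijection onto $\mathbb N^{k+2}$. Dropping its last component proves the claim. ∎

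**Theorem 3 (Universality of Guard Systems).** For every recursively enumerable set $S\subseteq\mathbb N$ there is a guard system with integer coefficients and distinguished variables $w,u$ such that the following holds for all $m\in\mathbb N$.

1. If, for some $n\in\mathbb N$, there is a real $n$-solution with $w\ge1$ and $u=m\cdot w$, then $m\in S$.
2. If $m\in S$, then, for some $n>0$, there is an integer $n$-solution with $w\ge1$ and $u=m\cdot w$.

*Proof.* Take $p$ from Thm. 1 and $y_0,\dots,y_k$ from Lemma 4. By Lemma 2, $f(n)=p(y_0(n),\dots,y_k(n))$ is a multiplier. Our system consists of

$$u\doteq y_0\cdot w\qquad\text{and}\qquad 0\doteq f\cdot w,$$

where each polynomial is scaled by a positive integer to clear denominators.

An $n$-solution with $w\ge1$ and $u=m\cdot w$ forces $y_0(n)=m$ and $f(n)=0$. Hence $m\in S$.

Conversely, if $m\in S$, then Lemma 4 provides some $n>0$ with $y_0(n)=m$ and $f(n)=0$. So there is a real $n$-solution with $w=1$ and $u=m$. For this fixed $n$, the conditions are finitely many linear inequations with rational coefficients, so there is also a rational one. As guard systems are homogeneous, we may multiply it by a positive common denominator. ∎

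## 5 Undecidability of Safety

### 5.1 From Guard Systems to Loops

Let $U$ be the update matrix of $\mathcal T_{quad}$. For a polynomial $h(\mathbf z,i)$ of degree at most 2 in $i$, let

$$\Delta h=\big(\,h(\mathbf z,0),\ \ h(\mathbf z,1)-h(\mathbf z,0),\ \ h(\mathbf z,2)-2h(\mathbf z,1)+h(\mathbf z,0)\,\big)^T$$

be its vector of forward differences at 0. Multiplication by $U$ moves the base point of these differences from $i$ to $i+1$. So for $(x_1,x_2,x_3)^T=U^i\,\Delta h$, we have

$$x_1=h(\mathbf z,i)\qquad\text{and}\qquad x_1-x_2+x_3=h(\mathbf z,i-1).\tag{2}$$

We can now prove our main result.

**Theorem 4 (Undecidability of Safety).** For every recursively enumerable set $S\subseteq\mathbb N$ there are a linear loop $\mathcal T$ of degree at most 2, a conjunction $\alpha$ of linear inequations, a linear form $q$, and program variables $w,u$ with the following properties.

1. $\mathcal T$ terminates on all inputs.
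2. For all $m\in\mathbb N$ and $\mathbb D\in\{\mathbb Z,\mathbb Q,\mathbb R\}$:

$$m\in S\iff\{\alpha\land u=m\cdot w\}\ \mathcal T\ \{q>0\}\text{ is not valid over }\mathbb D.$$

Hence safety is $\Pi^0_1$-complete over each of the three domains, even for a fixed terminating loop and a fixed postcondition that consists of one inequation.

*Proof.* Take the guard system from Thm. 3. Add a fresh variable $c$ and the tight polynomial $h_0=c-i\cdot w$. Thm. 3 remains true, since every $n$-solution with $w\ge1$ can be extended by $c=n\cdot w$. Let $h_0,\dots,h_\ell$ be the resulting polynomials, let $\mathbf z$ be their variables, and let $J$ be the set of indices of the tight polynomials.

The program variables are $\mathbf z$ and one block $\mathbf x_j=(x_{j,1},x_{j,2},x_{j,3})^T$ for each $j\in\{0,\dots,\ell\}$. The update leaves $\mathbf z$ unchanged and maps each $\mathbf x_j$ to $U\mathbf x_j$. So the degree is at most 2. The guard $\varphi$, the precondition $\alpha$, and the linear form $q$ are

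$$\varphi\ \equiv\ x_{0,2}\le-1\ \land\ \bigwedge_{j=0}^{\ell}x_{j,1}\ge0,$$

$$\alpha\ \equiv\ \varphi\ \land\ \bigwedge_{j=0}^{\ell}\mathbf x_j=\Delta h_j,$$

$$q\ =\ \sum_{j\in J}(x_{j,1}-x_{j,2}+x_{j,3}).$$

Every iteration requires $x_{0,1}\ge0$ and decreases $x_{0,1}$ by at least 1. This proves the first property.

For the second, consider an input that satisfies $\alpha$. As $\Delta h_0=(c,-w,0)^T$, the variable $x_{0,2}$ always has the value $-w$. By (2), the guard after $i$ iterations is equivalent to

$$w\ge1\ \land\ \bigwedge_{j=0}^{\ell}h_j(\mathbf z,i)\ge0,\tag{3}$$

and the value of $q$ after $i+1$ iterations is $\sum_{j\in J}h_j(\mathbf z,i)$.

Suppose that the triple is not valid. Then some input satisfies the precondition and leaves the loop with $q\le0$. As $\alpha$ implies $\varphi$, the number of iterations is $n+1$ for some $n\in\mathbb N$. So (3) holds for all $i\le n$, and the final value of $q$ is a sum of the non-negative numbers $h_j(\mathbf z,n)$ with $j\in J$. Hence all of them are 0. Thus $\mathbf z$ is an $n$-solution with $w\ge1$ and $u=m\cdot w$, and Thm. 3 yields $m\in S$.

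Conversely, let $m\in S$. Take an integer $n$-solution $\mathbf z$ with $w\ge1$ and $u=m\cdot w$, and let $\mathbf x_j=\Delta h_j$. This input is integral and satisfies the precondition. Condition (3) holds for all $i\le n$. It fails for $i=n+1$, since $h_0(\mathbf z,n+1)=-w<0$. So the loop stops after exactly $n+1$ iterations, with $q=0$. Hence the triple is not valid over any of the three domains.

The last claim follows by taking the halting problem for $S$. ∎

By Thm. 2 and Thm. 4, safety of linear loops of degree at most $k$ is decidable if and only if $k\le1$.

### 5.2 Consequences for Acceleration

The guard of the loop above is, apart from a constant condition, a conjunction of guards of copies of $\mathcal T_{quad}$. So this one loop already marks the limit of exact acceleration.

**Corollary 1 (No Decidable Acceleration).** Let $\mathcal F$ be a class of formulas over $\mathbb D$ that contains all linear inequations and is effectively closed under conjunction and under renaming of the variables other than $n$. If $\mathcal F$ contains an exact acceleration of $\mathcal T_{quad}$, then satisfiability is undecidable for $\mathcal F$. In particular, no one-parameter formula is an exact acceleration of $\mathcal T_{quad}$.

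*Proof.* Let $\psi\in\mathcal F$ be such an acceleration. Take the polynomials $h_j$ from Thm. 3 for an undecidable set $S$, and let $J$ index the tight ones. By (2), the formula

$$n\ge1\ \land\ w\ge1\ \land\ u=m\cdot w\ \land\ \bigwedge_j\big(\mathbf x_j=\Delta h_j\land\psi(\mathbf x_j,n,\mathbf x'_j)\land x'_{j,1}\ge0\big)\ \land\ \bigwedge_{j\in J}x'_{j,1}=0$$

is satisfiable iff there is an $n$-solution over $\mathbb D$ with $n>0$, $w\ge1$, and $u=m\cdot w$. This is the case iff $m\in S$. The second claim follows with Thm. 2. ∎

This settles the exact version of the question from [11] in the negative, where the degree is measured in $n$. The techniques of [11] discussed in Sec. 3 cannot accelerate $\mathcal T_{quad}$ exactly. Neither can any additional technique, unless its results leave every decidable class $\mathcal F$.

Over-approximating techniques such as [16] are affected as well. In the proof of Thm. 4 over $\mathbb Z$, all final values of $q$ are natural numbers, and it is undecidable whether 0 is among them. So even the tightest interval that contains the final values of a linear expression cannot be computed.

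### 5.3 Guards with One Inequation

If the update may also permute variables, then one inequation suffices as the guard.

**Theorem 5 (Undecidability for One Inequation).** There is an integer matrix $A$, with $(A^K-I)^3=0$ for some $K\geq 1$, such that validity of the triples

$$\{B\mathbf x=\mathbf c\}\quad\mathbf{while}\ x_1\ge0\ \mathbf{do}\ \mathbf x\leftarrow A\mathbf x\quad\{x_2>0\}$$

is undecidable over $\mathbb Z$, $\mathbb Q$, and $\mathbb R$.

*Proof.* Take $h_0,\dots,h_\ell$ and $J$ from the proof of Thm. 4 for an undecidable set $S$. Let $K=\ell+3$ and

$$(g_1,\dots,g_K)=\big(h_0,\ \dots,\ h_\ell,\ \ w-1,\ \ h_0(\mathbf z,i+1)\big),$$

$$(g'_1,\dots,g'_K)=\Big(1,\ \dots,\ 1,\ \ \sum_{j\in J}h_j\Big).$$

The program variables are $\mathbf z$ and two groups of $K$ blocks, with three variables per block. The precondition requires $u=m\cdot w$, and it sets the two groups to $(\Delta g_1,\dots,\Delta g_K)$ and $(\Delta g'_1,\dots,\Delta g'_K)$. The update leaves $\mathbf z$ unchanged and maps each group $(X_1,\dots,X_K)$ to $(X_2,\dots,X_K,UX_1)$. So $A^K$ acts as $U$ on every block, and $(A^K-I)^3=0$.

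Let $x_1$ and $x_2$ be the first variables of the two groups. After $K\cdot i+\kappa-1$ iterations, where $1\le\kappa\le K$, we have $x_1=g_\kappa(\mathbf z,i)$ and $x_2=g'_\kappa(\mathbf z,i)$.

Thus, the postcondition can only fail if the loop stops at $\kappa=K$ and $i=n$ for some $n$. In this case, the guard has already verified $w\ge1$ and $h_j(\mathbf z,i)\ge0$ for all $j$ and all $i\le n$. Then $x_2\le0$ means that $\mathbf z$ is an $n$-solution, so $m\in S$.

Conversely, if $m\in S$, take an integer $n$-solution with $w\ge1$ and $u=m\cdot w$. Then $g_K(\mathbf z,i)=(n-i-1)\cdot w$. So the guard first fails at $\kappa=K$ and $i=n$, where $x_2=0$. ∎

## 6 Undecidability via Rotations

The results so far concern loops whose guards are hard to accelerate. We now show that complex eigenvalues are an independent source of undecidability. We write $\mathrm i$ for the imaginary unit and use the following standard fact (cf. [23]).

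**Lemma 5 (Independent Rotations).** Let $p_1,\dots,p_k$ be distinct primes that are congruent to 1 modulo 4. Write $p_j=\lambda_j\overline{\lambda_j}$ with $\lambda_j\in\mathbb Z[\mathrm i]$, and let $\theta_j=\arg\lambda_j$. Then $\pi,\theta_1,\dots,\theta_k$ are linearly independent over $\mathbb Q$, and the vectors $(n\theta_1,\dots,n\theta_k)$ with $n\in\mathbb N$ are dense modulo $2\pi$.

*Proof.* An integer relation $c_0\pi+\sum_jc_j\theta_j=0$ implies $\prod_j(\lambda_j/\overline{\lambda_j})^{c_j}=1$. The numbers $\lambda_j,\overline{\lambda_j}$ are pairwise non-associate Gaussian primes. By unique factorization, $c_1=\dots=c_k=0$, and hence $c_0=0$. Density follows from Kronecker's theorem. ∎

### 6.1 Safety of Counting Loops

The loop

$$\mathbf{while}\ c\ge1\ \mathbf{do}\ \begin{pmatrix}c\\\mathbf x\end{pmatrix}\leftarrow\begin{pmatrix}c-1\\A\mathbf x\end{pmatrix}\tag{$\mathcal T_{for}$}$$

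is accelerated exactly by $c'=c-n\land\mathbf x'=A^n\mathbf x\land c\ge n$. Over the integers, this does not suffice to decide safety.

**Theorem 6 (Undecidability for Counting Loops).** Given a diagonalizable integer matrix $A$ and conjunctions $\alpha,\gamma$ of linear inequations, it is undecidable whether there are $n\in\mathbb N$ and $\mathbf x\in\mathbb Z^d$ with $\alpha(\mathbf x)\land\gamma(A^n\mathbf x)$. Hence validity of $\{\alpha\}\,\mathcal T_{for}\,\{\neg\gamma\}$ over $\mathbb Z$ is undecidable.

*Proof.* We can name the subterms of a polynomial and eliminate products via $2yy'=(y+y')^2-y^2-y'^2$. So by Thm. 1, it is undecidable whether a system

$$L(\mathbf y,\mathbf z)\ \land\ \bigwedge_{j=1}^kz_j=y_j^2$$

has an integer solution, where $L$ is a conjunction of linear inequations.

Take $\lambda_j$ and $\theta_j$ from Lemma 5, and write $\lambda_j^n=\xi_j+\mathrm i\,\eta_j$, where the integers $\xi_j,\eta_j$ depend on $n$. By Lemma 5, $\xi_j$ is never 0, and the vectors with the entries $\tau_j=\eta_j/\xi_j=\tan(n\theta_j)$ are dense in $\mathbb R^k$. Consider the conditions

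$$-\tfrac12\le y_j-\tau_j\le\tfrac12\qquad\text{and}\qquad0\le z_j-2\tau_jy_j+\tau_j^2\le\tfrac14\qquad(1\le j\le k).\tag{4}$$

They imply

$$|z_j-y_j^2|=\big|(z_j-2\tau_jy_j+\tau_j^2)-(y_j-\tau_j)^2\big|\le\tfrac14,$$

so $z_j=y_j^2$ for integers $y_j,z_j$. Conversely, if $z_j=y_j^2$ for all $j$, then by density, (4) holds for some $n$. So the system is solvable iff $L$ and (4) hold for some $n\in\mathbb N$ and some integer vectors $\mathbf y,\mathbf z$.

After multiplication by $4\xi_j^2>0$, the conditions (4) are linear inequations in the entries of $\mathbf v_j$, $y_j\mathbf v_j$, and $z_j\mathbf v_j$, where $\mathbf v_j=(\xi_j^2,\xi_j\eta_j,\eta_j^2)^T$. Multiplication by $\lambda_j$ acts on $(\xi_j,\eta_j)$ by an integer matrix. So $\mathbf v_j=R_j^n\,(1,0,0)^T$, where the integer matrix $R_j$ is the symmetric square of that matrix. Its eigenvalues $\lambda_j^2$, $p_j$, and $\overline{\lambda_j}^2$ are distinct, so it is diagonalizable.

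Let $A$ be the block diagonal matrix with three copies of each $R_j$. Let $\alpha$ state that the three blocks for $j$ have the form $(1,0,0)^T$, $(y_j,0,0)^T$, and $(z_j,0,0)^T$, and that $L(\mathbf y,\mathbf z)$ holds. Let $\gamma$ be the linear form of (4). ∎

### 6.2 Termination with Disjunctive Guards

The loops of [11] may have arbitrary propositional guards. For linear updates with rational eigenvalues, termination remains decidable with such guards [14]. A single kind of rotation changes the picture.

**Theorem 7 (Termination with Disjunctions).** Let $\mathbb D\in\{\mathbb Z,\mathbb Q\}$. From a polynomial equation with integer coefficients, one can compute a loop with a linear update that has a non-terminating input over $\mathbb D$ iff the equation has a rational solution. The guard of this loop is a conjunction of clauses with at most two linear inequations each.

*Proof.* Write each unknown as a difference of two non-negative ones, and name all monomials. This yields an equisatisfiable system over the non-negative rationals $y_1,\dots,y_k$ that consists of linear equations and equations $y_a\cdot y_b=y_c$.

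The program variables are the real and imaginary parts of complex numbers $Z_0,\dots,Z_k$. The update multiplies every $Z_j$ by $\lambda=2+\mathrm i$. Let $W\sqsubseteq W'$ denote the clause $\operatorname{Re}W\le0\lor\operatorname{Re}W'\ge0$. For $W\ne0$, we have

$$\lambda^nW\sqsubseteq\lambda^nW'\text{ for all }n\in\mathbb N\iff W'=t\cdot W\text{ for some real }t\ge0.\tag{5}$$

The direction from right to left is clear. If $W'$ is not such a multiple of $W$, then the angles $\theta$ with $\operatorname{Re}(e^{\mathrm i\theta}W)>0>\operatorname{Re}(e^{\mathrm i\theta}W')$ form a non-empty open set, which $n\arg\lambda$ visits by Lemma 5.

The guard consists of the following conditions:

- $\operatorname{Re}Z_0\ge1\lor\operatorname{Re}Z_0\le-1$;
- $Z_0\sqsubseteq Z_j$ for all $j\geq 1$;
- $\operatorname{Re}(c_0Z_0+\sum_jc_jZ_j)=0$ for each linear equation $c_0+\sum_jc_jy_j=0$;
- $Z_0+\mathrm iZ_a\sqsubseteq Z_b+\mathrm iZ_c$ for each equation $y_a\cdot y_b=y_c$.

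Consider a non-terminating input. Then $\operatorname{Re}Z_0\neq0$, and (5) gives $Z_j=y_jZ_0$ with real numbers $y_j\ge0$. They are rational, as they are quotients of Gaussian rationals. The third condition yields the linear equations. By (5), the fourth yields $y_b+\mathrm iy_c=t\,(1+\mathrm iy_a)$ for a real $t$, so $y_c=y_a\cdot y_b$.

Conversely, given a solution, let $Z_0$ be a positive common denominator and let $Z_j=y_jZ_0$. By Lemma 5, $\operatorname{Re}(\lambda^nZ_0)$ is a non-zero integer for all $n$. The other conditions hold for all $n$ by construction and (5). ∎

A recent preprint states that Hilbert's tenth problem over $\mathbb Q$ is undecidable [22]. Given that result, Thm. 7 shows that termination of these loops is undecidable over $\mathbb Z$ and $\mathbb Q$. Nothing else in this paper depends on [22].

## 7 Related Work

Exact acceleration into Presburger arithmetic is possible for loops with the finite monoid property and for octagonal relations [6, 7, 10]. The calculus of [11, 12] goes beyond Presburger arithmetic, and [16] over-approximates arbitrary linear loops. Cor. 1 shows where every exact approach has to give up decidability.

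The closest undecidability result is due to Karimov, Kelmendi, Ouaknine, and Worrell [17]. They ask whether some orbit of a linear map that starts in a given algebraic set visits a hyperplane several times. As we do, they generate polynomial sequences with a unipotent matrix and reduce from Hilbert's tenth problem. But there, the Diophantine equation is part of the non-linear initial set, and each unknown has its own visiting time. In Thm. 4, all constraints are linear and there is only one time $n$. They also show that, without a guard, single reachability over the reals reduces to reaching a polytope from one point, and they note that no natural variant of single reachability is known to be undecidable. For polytopes in dimension three, the real version of the problem in Thm. 6 is decidable [2].

Other undecidability results for linear programs use a body with two branches [4], a sequence of several iterated maps [9, 3], or polynomial guards [27]. Monniaux shows that the existence of polyhedral inductive invariants is undecidable for programs with linear arithmetic [21]. This concerns a proof method for general programs, and not the safety of one loop. On the positive side, termination over the reals was recently shown to be decidable even for non-deterministic linear constraint loops [18].

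Several ingredients of our proofs are known. The inequations $(A_j)$ belong to the discrete moment problem, whose treatment by linear programming is due to Prékopa [25]. Expressing optimality by linear inequations is the principle of linear programming duality. Extracting many unknowns from one parameter by rounding also underlies the undecidability results for generalized polynomials in [1]. Independent rotations obtained from Gaussian primes are used for hardness proofs in [23]. To our knowledge, the realization of rounding by a convex guard (Lemma 3) and the closure properties of multipliers are new.

## 8 Conclusion and Future Work

We proved that safety of a single deterministic linear loop with a conjunctive guard is undecidable over the integers, the rationals, and the reals (Sec. 5). This happens as soon as the closed form is quadratic in the number of iterations, whereas the linear case is decidable (Sec. 3). So for such loops, safety is harder than termination, and no exact acceleration technique can be both complete and confined to a decidable logic. Over the integers, complex eigenvalues lead to undecidability even when the guard is a counter (Sec. 6).

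Several questions remain. We did not optimize the number of variables, and it would be interesting to know the smallest dimension in which safety is undecidable. Lemma 3 needs the coefficient of $n^2$ to depend on the input, so it does not apply to closed forms of total degree 2 in $\mathbf x$ and $n$. Over the reals, we leave the case of diagonalizable updates open. Finally, our reductions need infinite sets of inputs, so they do not settle the Positivity Problem.

## References

1. B. Adamczewski, J. Konieczny. Bracket words: a generalisation of Sturmian words arising from generalised polynomials. *Trans. AMS* 376, 2023.
2. S. Almagor, J. Ouaknine, J. Worrell. The polytope-collision problem. ICALP 2017.
3. P. Bell, V. Halava, T. Harju, J. Karhumäki, I. Potapov. Matrix equations and Hilbert's tenth problem. *Int. J. Algebra Comput.* 18, 2008.
4. A. M. Ben-Amram, S. Genaim, A. N. Masud. On the termination of integer loops. *ACM TOPLAS* 34(4), 2012.
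5. T. Bogart, J. Goodrick, K. Woods. Parametric Presburger arithmetic: logic, combinatorics, and quasi-polynomial behavior. *Discrete Analysis*, 2017.
6. B. Boigelot. On iterating linear transformations over recognizable sets of integers. *Theor. Comput. Sci.* 309, 2003.
7. M. Bozga, R. Iosif, F. Konečný. Fast acceleration of ultimately periodic relations. CAV 2010.
8. M. Braverman. Termination of integer linear programs. CAV 2006.
9. V. Cortier. About the decision of reachability for register machines. *RAIRO Theor. Inform. Appl.* 36(4), 2002.
10. A. Finkel, J. Leroux. How to compose Presburger-accelerations: applications to broadcast protocols. FSTTCS 2002.
11. F. Frohn. A calculus for modular loop acceleration. TACAS 2020. arXiv:2001.01516.
12. F. Frohn, C. Fuhs. A calculus for modular loop acceleration and non-termination proofs. *STTT* 24, 2022. arXiv:2111.13952.
13. F. Frohn, J. Giesl, P. Giesl, N. Lommen. On deciding constant runtime of linear loops. arXiv:2601.08492, 2026.
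14. F. Frohn, M. Hark, J. Giesl. Termination of polynomial loops. SAS 2020.
15. M. Hosseini, J. Ouaknine, J. Worrell. Termination of linear loops over the integers. ICALP 2019.
16. B. Jeannet, P. Schrammel, S. Sankaranarayanan. Abstract acceleration of general linear loops. POPL 2014.
17. T. Karimov, E. Kelmendi, J. Ouaknine, J. Worrell. Multiple reachability in linear dynamical systems. arXiv:2403.06515.
18. T. Karimov, J. Ouaknine, J. Worrell. Termination is decidable for linear constraint loops over the reals. arXiv:2612.11770, 2026.
19. A. Mansutti, M. R. Starchak. One-parametric Presburger arithmetic has quantifier elimination. MFCS 2025. arXiv:2506.23730.
20. Y. Matiyasevich. *Hilbert's Tenth Problem.* MIT Press, 1993.
21. D. Monniaux. The existence of polyhedral invariants is undecidable for linear systems. arXiv:2609.31146, 2026.
22. OpenAI. Hilbert's tenth problem over the rational numbers. Preprint, github.com/openai/math, September 2026.
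23. J. Ouaknine, J. Worrell. Ultimate positivity is decidable for simple linear recurrence sequences. ICALP 2014.
24. J. Ouaknine, J. Worrell. On linear recurrence sequences and loop termination. *ACM SIGLOG News* 2(2), 2015.
25. A. Prékopa. The discrete moment problem and linear programming. *Discrete Appl. Math.* 27, 1990.
26. A. Tiwari. Termination of linear programs. CAV 2004.
27. B. Xia, Z. Zhang. Termination of linear programs with nonlinear constraints. *J. Symb. Comput.* 45, 2010. arXiv:0904.3588.
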